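\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\e}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\twr}{twr}

\title{A Short Proof of the Tight Bound for Sparse Regular Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

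\begin{document}
\maketitle

\begin{abstract}
The sparse regular approximation lemma (SRAL) of Moshkovitz and Shapira finds a regular partition of a graph of density $p$ after changing a $\delta$-fraction of its edges. They showed that, for a small constant $\delta$ and regularity parameter $p^5$, the number of parts needed is a tower of height $\Theta(\log 1/p)$. We give a short self-contained proof of this theorem.

Our main contribution is a new proof of the lower bound, including its multicolored form. The graphs are defined by one formula in terms of a sequence of error-correcting codes, and are analyzed by resampling the two ends of a random edge. The argument needs no quasirandomness estimate and no induction on approximate refinements, and it works for every $\delta<1$. We also derive the upper bound from a single greedy sequence of partitions.
\end{abstract}

\section{Introduction}\label{sec:intro}

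By Szemer\'edi's regularity lemma~\cite{Sz}, every graph has an $\e$-regular partition whose order is bounded in terms of $\e$. Gowers~\cite{Go} proved that this order may have to be a tower of height polynomial in $1/\e$. One way to obtain smaller partitions is to allow the graph to be edited first, as in the regular approximation lemma of Lov\'asz and Szegedy~\cite{LS} and of R\"odl and Schacht~\cite{RS}. Moshkovitz and Shapira~\cite{SRAL} studied the version in which the number of edits is measured against the number of edges. Say that a graph $G'$ on $V(G)$ is \emph{$\delta$-close} to $G$ if $|E(G)\triangle E(G')|\le\delta\, e(G)$. The other standard terms are recalled in Section~\ref{sec:pert}.

\begin{definition}[\cite{SRAL}]
Let $S(\e,\delta,p)$ be the least integer $S$ with the following property. Whenever $G$ has density at least $p$ and $\P_0$ is an equipartition of $V(G)$ into at most $1/\e$ parts, some graph that is $\delta$-close to $G$ has an $\e$-regular equipartition of order at most $S$ refining $\P_0$.
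\end{definition}

The range of interest is that of constant $\delta$ and $\e$ polynomial in $p$. There, as explained in~\cite{SRAL}, an upper bound on $S$ yields a bound for the graph removal lemma, and a lower bound is a prerequisite for lower bounds on hypergraph regularity. The main theorem of~\cite{SRAL} determines the tower height of $S$ in this range, and our purpose is to give a simple proof of it.

Throughout, $0<\e,\delta,p<1$. We write $\twr_y(0)=y$, $\twr_y(h+1)=2^{\twr_y(h)}$ and $\twr=\twr_1$, and non-integer heights are rounded down.

\subsection{The upper bound}

\begin{theo}[\cite{SRAL}]\label{theo:UB}
For some absolute constant $c$ and all $p\le 1/(1+\delta)$,\footnote{The remaining range is trivial. A graph of density above $1/(1+\delta)$ is $\delta$-close to a complete graph, so there $S\le 2/\e$.}
$$S(\e,\delta,p)\le\twr_{1/\e}\big(c\log(1/p)/\delta^2\big)\;.$$
\end{theo}

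We prove this in the stronger form given in~\cite{SRAL}, where all pairs are regular and $\e$ may depend on the order of the partition (Theorem~\ref{theo:UB2}). The ingredients are known. Comparing a coarse partition with a weakly regular refinement of it goes back to Tao~\cite{Tao}, and Conlon and Fox~\cite{CF} used such a comparison to edit a graph into a regular one. The entropy potential is due to Fox~\cite{Fox}. Its combination with Pinsker's inequality, and the random editing rule we use, are from~\cite{SRAL}. Our part is to shorten the route: one greedy sequence replaces the iterated weak regularity lemma, the whole graph is edited at once, and equitability is arranged only at the end.

\subsection{The lower bound}

The difficult half of the theorem is the lower bound. In~\cite{SRAL} it is proved for $\e=p^5$ and $\delta=2^{-33}$, together with a decomposition of a complete bipartite graph into $1/p$ graphs that all attain it. We obtain somewhat more. Below, ``regular by weight'' is the usual notion of regularity for partitions with parts of arbitrary sizes.

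\begin{theo}\label{theo:LB}
For every $\delta<1$ there is $c>0$ such that for all sufficiently small $p$,
\begin{equation}\label{eq:LB}
S(p^4,\delta,p)\ge\twr\big(c\log(1/p)\big)\;.
\end{equation}
Moreover, for every sufficiently large integer $m$ there are arbitrarily large $N$ for which $K_{N,N}$ decomposes into $m$ regular graphs of degree $N/m$ with the following property. If $G'$ is $\delta$-close to any one of them, then every partition that is $m^{-4}$-regular by weight for $G'$ has order at least $\twr(c\log m)$.
\end{theo}

The range of $\delta$ is best possible, since $\delta=1$ allows all edges to be deleted. As $S$ can only grow when $\e$ decreases, the two theorems combine as follows.

\begin{coro}
For fixed $0<\delta<1$ and $C\ge4$ we have $S(p^C,\delta,p)=\twr(\Theta(\log(1/p)))$ as $p\to0$.
\end{coro}

Let us compare the proof with earlier ones. Building a hard graph in levels, each an exponentially large code indexed by the level before, is the idea of Gowers~\cite{Go}; see also~\cite{short}. Keeping a constant fraction of the edges at each level, and locating irregularity at the first level where a part splits, both come from~\cite{SRAL}. The analysis there tracks how well the partition refines each level. Misplaced vertices create an error term, and to control it the graph is shown to be quasirandom, which in turn requires an orthogonality condition on the codes. The later ``core construction'' of Moshkovitz and Shapira~\cite{hyper} also passes through a quasirandomness estimate. (It treats a weaker notion of regularity, needed for hypergraphs, which we do not consider.)

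In our proof this error term never arises, and the only property required of the codes is their distance. The alternation between two sides and the use of edge-free rectangles are in the spirit of pointer chasing and rectangle arguments in communication complexity~\cite{KN}, though we need no result from that area.

\subsection{Organization}

Section~\ref{sec:pert} contains the definitions and a perturbation lemma, which is used in Section~\ref{sec:UB} to prove Theorem~\ref{theo:UB}. Theorem~\ref{theo:LB} is proved in Section~\ref{sec:LB}, which relies only on the definitions in Subsection~\ref{subsec:prelim} and can be read first. The only outside results we use are the inequalities of Hoeffding and Pinsker, both for the upper bound.

\section{Weak Regularity and Perturbation}\label{sec:pert}

\subsection{Preliminaries}\label{subsec:prelim}

Let $G$ be a graph on a set $V$ of $n$ vertices. Its \emph{density} is $2e(G)/n^2$. For $A,B\sub V$ let $e_G(A,B)$ count the adjacent ordered pairs in $A\times B$, and let $d_G(A,B)=e_G(A,B)/|A||B|$. A pair $(Z,Z')$ of vertex sets is \emph{$\e$-regular} if $|d_G(A,B)-d_G(Z,Z')|\le\e$ whenever $A\sub Z$, $B\sub Z'$, $|A|\ge\e|Z|$ and $|B|\ge\e|Z'|$.

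The \emph{order} of a partition is its number of parts, and $\Q\preceq\P$ means that $\Q$ refines $\P$. In an \emph{equipartition} the sizes of the parts differ by at most $1$. An equipartition of order $k$ is \emph{$\e$-regular} if at most $\e k^2$ ordered pairs of parts fail to be $\e$-regular. An arbitrary partition is \emph{$\e$-regular by weight} if the sum of $|Z||Z'|$ over these failing pairs is at most $\e n^2$. The parts of an equipartition of order $k$ have size between $n/2k$ and $2n/k$, so an $\e$-regular equipartition is $4\e$-regular by weight.

\subsection{Weak regularity}

In this section and the next we identify a graph with its adjacency function on $V\times V$, and $\Ex$ denotes the average over $V\times V$. Put
$$\norm{g}_1=\Ex|g|\qquad\text{and}\qquad\norm{g}_\square=\max_{A,B\sub V}\big|\Ex[g\one_{A\times B}]\big|\;.$$
If $G$ has density $d$, then $G'$ is $\delta$-close to $G$ exactly when $\norm{G'-G}_1\le\delta d$. The \emph{blocks} of a partition $\P$ are the products of two of its parts, and $G_\P$ is the function obtained by averaging $G$ over each block.

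The following is a variant of the weak regularity of Frieze and Kannan~\cite{FK}, close to the one used in~\cite{SRAL}.

\begin{definition}
The \emph{split} of a partition $\Q$ by sets $A,B\sub V$ is the common refinement of $\Q$, $\{A,V\setminus A\}$ and $\{B,V\setminus B\}$. We call $\Q$ \emph{weakly $\gamma$-regular} if $\norm{G_\R-G_\Q}_1\le\gamma$ for every split $\R$ of $\Q$.
\end{definition}

\subsection{The perturbation}

\begin{lemma}\label{lemma:pert}
If $\Q\preceq\P$ and $\Q$ is weakly $\gamma$-regular, then there is a graph $G'$ on $V$ with
$$\norm{G'-G}_1\le2\norm{G_\Q-G_\P}_1\qquad\text{and}\qquad\norm{G'-G_\P}_\square\le\gamma+3/\sqrt n\;.$$
\end{lemma}

\begin{proof}
Let $\sigma=1$ where $G_\P>G_\Q$ and $\sigma=0$ elsewhere. Then $G_\P$ lies between $G_\Q$ and $\sigma$, so $G_\P=\lambda G_\Q+(1-\lambda)\sigma$ for a symmetric function $\lambda$ with values in $[0,1]$ that is constant on the blocks of $\Q$. Define
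$$g=\lambda G+(1-\lambda)\sigma\;.$$
On each block of $\Q$ the function $g-G=(1-\lambda)(\sigma-G)$ has constant sign and average $G_\P-G_\Q$. Hence $\norm{g-G}_1=\norm{G_\P-G_\Q}_1$. Also $g-G_\P=\lambda(G-G_\Q)$. If $\R$ is the split of $\Q$ by $A,B$, then $\lambda\one_{A\times B}$ is constant on the blocks of $\R$, and so
$$\big|\Ex[(g-G_\P)\one_{A\times B}]\big|=\big|\Ex[(G_\R-G_\Q)\lambda\one_{A\times B}]\big|\le\gamma\;.$$

Form $G'$ by joining each pair $\{x,y\}$ of distinct vertices independently with probability $g(x,y)$. Since $G$ is $\{0,1\}$-valued, the expectation of $\norm{G'-G}_1$ is at most $\norm{g-G}_1$. By Markov's inequality the first conclusion holds with probability at least $1/2$.

Hoeffding's inequality~\cite{Ho} says that a sum of $M$ independent variables in $[0,2]$ deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2M}$. Each $e_{G'}(A,B)$ is such a sum with $M\le n^2/2$, and its mean is within $n$ of $n^2\Ex[g\one_{A\times B}]$. Taking $t=2n^{3/2}$, we get $\norm{G'-g}_\square\le3/\sqrt n$ except with probability at most $4^n\cdot2e^{-4n}<1/2$. Thus some $G'$ satisfies both conclusions.
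\end{proof}

\section{The Upper Bound for SRAL}\label{sec:UB}

\subsection{The entropy potential}

Let $G$ have density $d>0$ and put $\H(\P)=\Ex[G_\P\ln G_\P]$, where $0\ln0=0$. By convexity, $d\ln d\le\H(\P)\le0$. Pinsker's inequality (see~\cite[Lemma~11.6.1]{CT}) states that probability vectors $\mu,\nu$ satisfy $\sum_i\mu_i\ln(\mu_i/\nu_i)\ge\frac12(\sum_i|\mu_i-\nu_i|)^2$. For $\Q\preceq\P$ we apply it to $G_\Q/dn^2$ and $G_\P/dn^2$. As $G_\Q$ averages to $G_\P$ on each block of $\P$, we obtain
\begin{equation}\label{eq:Pinsker}
\H(\Q)-\H(\P)=\Ex\big[G_\Q\ln(G_\Q/G_\P)\big]\ge\frac{1}{2d}\norm{G_\Q-G_\P}_1^2\;.
\end{equation}

\subsection{A greedy sequence of partitions}

\begin{lemma}\label{lemma:greedy}
Let $\ell_0,\ell_1,\ldots$ be positive integers and put $t_i=\ell_0+\cdots+\ell_{i-1}$. For every partition $\P_0$ of $V$ there are $0\le i\le32\ln(1/d)/\delta^2$ and partitions $\Q\preceq\P\preceq\P_0$ such that $|\P|\le4^{t_i}|\P_0|$, $\norm{G_\Q-G_\P}_1\le\delta d/4$, and $\Q$ is weakly $\ell_i^{-1/2}$-regular.
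\end{lemma}

\begin{proof}
For $t\ge0$ let $\P_{t+1}$ be a split of $\P_t$ with the largest potential. Then $|\P_t|\le4^t|\P_0|$, and $\H(\P_t)$ is nondecreasing and stays in an interval of length $d\ln(1/d)$. So some $i$ in the stated range has $\H(\P_{t_{i+1}})-\H(\P_{t_i})\le\delta^2d/32$. Among the $\ell_i$ steps from $t_i$ to $t_{i+1}$ there is one, say from $t$ to $t+1$, that gains at most $\delta^2d/(32\ell_i)$. By the greedy choice, no split of $\P_t$ gains more. Now~(\ref{eq:Pinsker}) shows that $\P=\P_{t_i}$ and $\Q=\P_t$ are as required.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:UB}}

\begin{theo}\label{theo:UB2}
Let $f:\N\to(0,1)$ be nonincreasing, let $F(x)=2^{\lceil x/f(x)\rceil}$, and let $p\le1/(1+\delta)$. Suppose $G$ has density $d\ge p$ and $\P_0$ is an equipartition of $V(G)$ of order $k$. Then some graph that is $\delta$-close to $G$ has an equipartition $\Z\preceq\P_0$ in which all pairs are $f(|\Z|)$-regular, and $|\Z|$ is at most the iterate $F^{(h)}(k)$, where $h=O(\log(1/p)/\delta^2)$.
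\end{theo}

For Theorem~\ref{theo:UB} take $f\equiv\e$. Then $F(k)\le\twr_x(3)$ whenever $x\ge\max\{k,1/\e\}$, so for $k\le1/\e$ we have $F^{(h)}(k)\le\twr_{1/\e}(3h)$.

\begin{proof}[Proof of Theorem~\ref{theo:UB2}]
Define
$$K_0=k\lceil8/(\delta p)\rceil,\qquad\ell_j=\lceil256K_j^4/f(K_j)^6\rceil,\qquad K_{j+1}=4^{\ell_j}K_j\;,$$
and let $i,\P,\Q$ be given by Lemma~\ref{lemma:greedy}. Write $K=K_i$, $\e=f(K)$ and $\gamma=\ell_i^{-1/2}$. Then $|\P|\le\delta pK/8$ and $\gamma\le\e^3/(16K^2)$. We will find $\Z$ of order at most $K_{i+1}$. If $n\le K_{i+1}$, the partition into singletons will do. Otherwise $n\ge\max\{K,9\ell_i\}$, and Lemma~\ref{lemma:pert} gives a graph $G'$ with $\norm{G'-G}_1\le\delta d/2$ and $\norm{G'-G_\P}_\square\le2\gamma$.

Order each part of $\P_0$ so that the parts of $\P$ inside it are intervals, and cut it into $K/k$ intervals whose lengths differ by at most $1$. This gives an equipartition $\Z\preceq\P_0$ of order $K$. At most $|\P|$ of its parts are not contained in a part of $\P$, and they cover at most $2n|\P|/K\le\delta pn/4$ vertices. Delete all edges of $G'$ at these vertices. This changes $G'$ by at most $\delta p/2$ in $\norm{\cdot}_1$, so the resulting graph is $\delta$-close to $G$.

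A pair involving one of these exceptional parts is now empty, hence regular. For any other pair $(Z,Z')$, the function $G_\P$ takes a constant value $\alpha$ on $Z\times Z'$. If $A\sub Z$ and $B\sub Z'$ have size at least $\e n/2K$, then
$$|d_{G'}(A,B)-\alpha|\le\frac{2\gamma n^2}{|A||B|}\le\frac{8\gamma K^2}{\e^2}\le\frac\e2\;.$$
This applies in particular to $A=Z$ and $B=Z'$, so the pair is $\e$-regular.

It remains to bound $K_{i+1}$. With $y=K_j/f(K_j)\ge8$ we have $K_{j+1}\le2^{y^{10}}\le\twr_y(3)\le F^{(3)}(K_j)$. Since $F(x)\ge2x$, we also have $K_0\le F^{(b)}(k)$ for $b=\lceil\log_2(16/(\delta p))\rceil$. So we can take $h=b+3i+3$, which is $O(\log(1/p)/\delta^2)$ because $\ln(1/p)\ge\delta/2$.
\end{proof}

\section{The Lower Bound for SRAL}\label{sec:LB}

\subsection{Overview}

\paragraph{The graphs.}
We use codes $C_0,\ldots,C_s$, where the members of $C_r$ are functions on $C_{r-1}$. A vertex on the left holds a codeword $a_r\in C_r$ for each odd $r$, and a vertex on the right holds one for each even $r$. The color of a pair is determined by the values $a_r(a_{r-1})$ and by two additive shifts, one held by each vertex. Thanks to the shifts, each codeword of a random neighbor of any given vertex is exactly uniform.

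\paragraph{The analysis.}
Given a partition, we take a random edge and replace each end by a random vertex with the same part and the same shift. If the partition is small, then some codeword almost always changes. Consider the first one that does, \emph{counting both sides together}. Its argument $a_{r-1}$ has not changed, so by the distance of the code the value $a_r(a_{r-1})$ is likely to change. This exhibits $s$ edge-free rectangles that typically cover most of the pairs we might have drawn. Regularity forces any approximating graph to place its fair share of edges in these rectangles, and each such edge is an edit.

\subsection{Codes}

Fix $0<\eta\le1/4$ and put $q=\lceil4^{1/\eta}\rceil$. We need the following case of the Gilbert--Varshamov bound~\cite{Gi}.

\begin{lemma}\label{lemma:code}
For every set $I$ of size $\ell\ge1$ there are $2^\ell$ functions $I\to[q]$, any two of which agree on at most $\eta\ell$ points.
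\end{lemma}

\begin{proof}
At most $2^\ell q^{(1-\eta)\ell}\le q^\ell/2^\ell$ functions agree with a given one on more than $\eta\ell$ points. Hence a greedy choice runs for at least $2^\ell$ steps.
\end{proof}

\subsection{The colored graph}

Let $m\ge q$ be an integer and put $s=\lfloor\log_qm\rfloor$. Identify $[q]^s$ with a subset of $\ZZ_m$ by an arbitrary injection. Let $C_0$ be a one-element set, and for $1\le r\le s$ let $C_r$ be a family of functions $C_{r-1}\to[q]$ given by Lemma~\ref{lemma:code}. Thus $|C_r|=\twr(r)$. A \emph{chain} is a sequence $a=(a_0,\ldots,a_s)\in C_0\times\cdots\times C_s$, and its \emph{word} is
$$w(a)=\big(a_1(a_0),\,a_2(a_1),\,\ldots,\,a_s(a_{s-1})\big)\in[q]^s\sub\ZZ_m\;.$$

Take disjoint sets $X,Y$ of size $N$, where $N$ is any multiple of $m\prod_r|C_r|$. Label the vertices of $X$ by the tuples $(u;a_1,a_3,\ldots)$ and those of $Y$ by the tuples $(v;a_0,a_2,\ldots)$, where $u,v\in\ZZ_m$ and $a_r\in C_r$. On each side, use every label equally often. We call $u$ and $v$ the \emph{shifts}. The labels of $x\in X$ and $y\in Y$ together form a chain $a(x,y)$, and we give the pair $(x,y)$ the color
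\begin{equation}\label{eq:color}
u(x)+v(y)+w\big(a(x,y)\big)\in\ZZ_m\;.
\end{equation}
This decomposes $K_{N,N}$ into $m$ graphs. From now on, $G$ is any one of them.

\begin{fact}\label{fact:uniform}
Every vertex of $G$ has degree $N/m$. Each codeword $a_r$ held by a uniformly random neighbor of a given vertex is uniformly distributed in $C_r$.
\end{fact}

\begin{proof}
Given one end of a pair and all the codewords of the other end, exactly one value of the remaining shift in~(\ref{eq:color}) produces the color of $G$.
\end{proof}

\subsection{The main inequality}

Let $\Z$ be any partition of $X\cup Y$. Divide each part according to side and shift, and call the nonempty pieces \emph{cells}. Each part has at most $m$ cells on each side. All probabilities below refer to the following experiment.
\begin{quote}
Choose a uniformly random edge $(x,y)\in X\times Y$ of $G$. Then choose $x'$ uniformly from the cell of $x$ and, independently, $y'$ uniformly from the cell of $y$. Put $a=a(x,y)$ and $a'=a(x',y')$.
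\end{quote}
By Fact~\ref{fact:uniform}, $x$ is uniform in $X$ and $y$ is uniform in $Y$. The next theorem says that if $\Z$ is regular, then the experiment cannot change the chain too often.

\begin{theo}\label{theo:main}
If $\Z$ is $\e$-regular by weight for a graph that is $\delta$-close to $G$, then
$$(1-2\eta)\,\Pr[a'\ne a]\le\delta+8(s+1)m^3\e\;.$$
\end{theo}

We prove it in Subsection~\ref{subsec:main-proof}. For a small partition, on the other hand, the chain almost always changes.

\begin{claim}\label{claim:collision}
$\Pr[a'=a]\le|\Z|/\twr(s)$.
\end{claim}

\begin{proof}
Suppose $a_s$ is held by $x$; the other case is symmetric. Exactly $L=N/(m|C_s|)$ vertices of $X$ have a given shift and a given codeword $a_s$. So if $x$ lies in the cell $U$, then $a'_s=a_s$ with probability at most $L/|U|$. The probability that $x\in U$ is $|U|/N$. Summing over the at most $m|\Z|$ cells in $X$ gives $\Pr[a'_s=a_s]\le m|\Z|L/N=|\Z|/|C_s|$.
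\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:LB}]
Take $\eta=(1-\delta)/4$ and $\e=m^{-4}$, with $m$ large enough that $8(s+1)/m\le\eta$. Suppose $\Z$ is $\e$-regular by weight for a graph that is $\delta$-close to a color class. Theorem~\ref{theo:main} and Claim~\ref{claim:collision} give
$$1-2\eta-\frac{|\Z|}{\twr(s)}\le\delta+\eta=1-3\eta\;.$$
Thus $|\Z|\ge\eta\twr(\lfloor\log_qm\rfloor)$. Since $\eta$ and $q$ depend only on $\delta$, this proves the second assertion.

For~(\ref{eq:LB}) take $m=\lfloor1/(2p)\rfloor$. As a graph on $2N$ vertices, $G$ has density $1/(2m)\ge p$. A $p^4$-regular equipartition is $4p^4$-regular by weight, and $4p^4\le m^{-4}$, so the second assertion applies.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}\label{subsec:main-proof}

For $1\le r\le s$ let $\E_r$ be the event that
$$a'_i=a_i\ \text{ for all }i<r\qquad\text{and}\qquad a'_r(a_{r-1})\ne a_r(a_{r-1})\;.$$
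These events are disjoint, since on $\E_r$ the chains first differ at index $r$. Let $\E$ be their union. Theorem~\ref{theo:main} follows at once from the next two claims.

\begin{claim}\label{claim:detect}
$\Pr[\E]\ge(1-2\eta)\,\Pr[a'\ne a]$.
\end{claim}

\begin{proof}
Suppose that $a'\ne a$ but $\E$ fails, and let $r$ be the first index at which the chains differ. Then $r\ge1$, as $|C_0|=1$, and $a'_r(a_{r-1})=a_r(a_{r-1})$. We show that this happens with $r$ odd with probability at most $\eta\Pr[a'\ne a]$. The same argument with the sides exchanged handles even $r$.

Condition on $x$ and $x'$. If their labels are equal, then $r$ cannot be odd. Otherwise let $j$ be the first index at which their codewords differ. An odd $r$ must equal $j$, so it suffices to bound the probability that $a'_j(a_{j-1})=a_j(a_{j-1})$. The index $j$ and the distinct codewords $a_j,a'_j$ are fixed by the conditioning. Since $x'$ was chosen using only $x$, the vertex $y$ is still a uniform neighbor of $x$, and by Fact~\ref{fact:uniform} its codeword $a_{j-1}$ is uniform in $C_{j-1}$. By Lemma~\ref{lemma:code}, the conditional probability is therefore at most $\eta$. Finally, the labels of $x$ and $x'$ differ with probability at most $\Pr[a'\ne a]$.
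\end{proof}

\begin{claim}\label{claim:edits}
If $\Z$ is $\e$-regular by weight for $G'$, then
$$|E(G)\triangle E(G')|\ge\big(\Pr[\E]-8(s+1)m^3\e\big)\,e(G)\;.$$
\end{claim}

\begin{proof}
For parts $Z,Z'\in\Z$ let $\theta(Z,Z')=\e|Z||Z'|$ if the pair is $\e$-regular in $G'$, and $\theta(Z,Z')=|Z||Z'|$ otherwise. The sum of $\theta$ over all ordered pairs is at most $2\e(2N)^2=8\e N^2$. Moreover, for all $A\sub Z$ and $B\sub Z'$,
\begin{equation}\label{eq:rect}
\big|e_{G'}(A,B)-d_{G'}(Z,Z')|A||B|\big|\le\theta(Z,Z')\;.
\end{equation}
Indeed, if the pair is regular and $|A|\ge\e|Z|$, $|B|\ge\e|Z'|$, this follows from the definition. In all other cases both terms on the left lie in $[0,\theta(Z,Z')]$.

Fix cells $U\sub Z\cap X$ and $W\sub Z'\cap Y$, and an edge $(x,y)$ of $G$ between them. Let $R$ be the set of pairs $(x',y')\in U\times W$ for which $\E$ holds, and let $\tau=|R|/|U||W|=\Pr[\E\mid x,y]$. The set $R$ has two properties.
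\begin{itemize}
\item \emph{It contains no edge of $G$.} On $\E_r$ the words $w(a)$ and $w(a')$ differ in position $r$. The shifts have not changed, so by~(\ref{eq:color}) the pairs $(x,y)$ and $(x',y')$ have different colors.
\item \emph{It is a disjoint union of $s$ rectangles $A\times B$, some possibly empty.} With $a$ fixed, each condition in $\E_r$ concerns a single codeword $a'_i$, and hence only one of $x'$ and $y'$.
\end{itemize}
Let $\Delta^+$ and $\Delta^-$ be the numbers of edges added and removed between $U$ and $W$ in passing from $G$ to $G'$, and write $\theta=\theta(Z,Z')$. Every edge of $G'$ in $R$ was added. Applying~(\ref{eq:rect}) to the $s$ rectangles and then to $U\times W$, we get
$$\Delta^+\ge d_{G'}(Z,Z')\,\tau|U||W|-s\theta\ge\tau\,e_{G'}(U,W)-(s+1)\theta\;.$$
Since $e_{G'}(U,W)\ge e_G(U,W)-\Delta^-$ and $\tau\le1$, it follows that $\Delta^++\Delta^-\ge\tau\,e_G(U,W)-(s+1)\theta$. Averaging over the edges $(x,y)$ between $U$ and $W$ gives
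$$\Delta^++\Delta^-\ge e(G)\cdot\Pr[\E,\ x\in U,\ y\in W]-(s+1)\theta\;,$$
which also holds trivially if there are no such edges.

Now sum over all pairs of cells. Each ordered pair $(Z,Z')$ accounts for at most $m^2$ of them, so
$$|E(G)\triangle E(G')|\ge e(G)\,\Pr[\E]-(s+1)m^2\cdot8\e N^2\;.$$
As $e(G)=N^2/m$, this is the claimed bound.
\end{proof}

\subsection{Approximate refinement and recoloring}

Two supplements to the lower bound are proved in~\cite{SRAL}, and their analogues for our graphs follow directly from Theorem~\ref{theo:main}.

The first says that a regular partition must nearly refine the partition used in the construction. Take $\eta=1/4$ and $\e=m^{-4}$, and put $\gamma=\sqrt{2\delta+16(s+1)/m}$. Theorem~\ref{theo:main} gives $\Pr[a'\ne a]\le\gamma^2$. If no label is shared by a $(1-\gamma)$-fraction of a cell, then resampling any vertex of that cell changes its label with probability more than $\gamma$. Such cells therefore cover at most $\gamma N$ vertices on each side.

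The second concerns changing the whole coloring at once. Suppose that at most $\beta N^2$ pairs are recolored, where $0<\beta<1/4$, and that $\Z$ is then $m^{-4}$-regular by weight for at least $\sqrt\beta\,m$ of the colors. Each recolored pair affects two color classes, so one of these colors suffers at most $2\sqrt\beta\,N^2/m$ edits. Theorem~\ref{theo:main} thus applies with $\delta=2\sqrt\beta<1$. In particular, for the coloring that Theorem~\ref{theo:LB} provides for this $\delta$, we still have $|\Z|\ge\twr(c\log m)$.

\end{document}
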